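\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\Lotimes{\otimes^{\mathbf L}}

\title[String topology of $BG$ by commuting actions]
{String topology of $BG$ and Hochschild cohomology by commuting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact connected Lie group $G$, Gruher and Westerland identified the
string topology ring of $BG$ with a fusion ring and with the Hochschild
cohomology rings of $C^*(BG)$ and $C_*(G)$.  We give a short proof by classical
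methods.  The string product and Hochschild cohomology act on different
arguments of one Tor group; they therefore commute, and this forces the
products to agree.  We also recover the accompanying equivalences
$LBG^{-TBG}\simeq G^{hG}$ and $LBG^{-ad}\simeq (DG)_{hG}$ from Atiyah duality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Lie group $G$ and a field $k$.  The free loop space
$LBG$ carries two multiplicative structures of interest here.  Approximating
$BG$ by closed manifolds, Gruher and Salvatore \cite{gs} built a tower of ring
spectra $LBG^{-TBG}$ with products of Chas--Sullivan type.  Gruher
\cite{gruher} put a fusion coproduct on a Thom spectrum $LBG^{-ad}$.  This note
reproves Theorems 1.1--1.3 of Gruher and Westerland \cite{gw}, which describe
these structures.  The third is the main one.

\subsection{Statements about spectra}

Let $G$ act on itself by conjugation, and let $D$ denote Spanier--Whitehead
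duality.  As in \cite{gw}, products, coproducts and maps of towers are taken in
the homotopy category.

\begin{theorem} \label{fixed_thm}
The pro-ring spectra $LBG^{-TBG}$ and $G^{hG}$ are equivalent by way of the
transfer.
\end{theorem}

\begin{theorem} \label{orbit_thm}
The co-ring spectra $LBG^{-ad}$ and $(DG)_{hG}$ are equivalent.
\end{theorem}

\subsection{The statement in homology}

Chains and cochains are normalized singular ones over $k$.  We write
$H_*^{pro}$ for the degreewise inverse limit of the homology of a tower.

\begin{theorem} \label{main_thm}
These four graded rings are isomorphic:
\begin{enumerate}
\item $H_*^{pro}(LBG^{-TBG})$, under the string product;
\item $H^{-*}(LBG^{-ad})$, under the fusion product;
\item $HH^{-*}(C^*(BG),C^*(BG))$, under the cup product;
\item $HH^{-*}(C_*(G),C_*(G))$, under the cup product.
\end{enumerate}
\end{theorem}

The difficulty is to match a geometric product with an algebraic one.  In
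\cite{gw} this is done between (1) and (3), using a cosimplicial ring spectrum
modelled on \cite{cj}, convergence for the homology of its totalization, a
comparison of spectral sequences, and a $\varprojlim^1$ argument.  The ring (4)
is then reached through a Koszul duality theorem of P.~Hu.

We need none of these, and go directly from (4) to (1).  The homology of each
term of the tower is a group $\Tor^{C_*(G\times G)}(T,C_*(G))$.  String
multiplication acts through $T$, while Hochschild cohomology acts through
$C_*(G)$.  An operator on a ring that commutes with all left multiplications is
a right multiplication, so evaluation on the unit matches the two products.
The resulting map is bijective because $C_*(G)$ is built from finitely many
copies of $k$, and for $k$ the assertion is Poincar\'e duality.  The same
finiteness, applied to the bimodule $C_*(EG)$, identifies (3) with (4).  Apart
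from basic homological algebra and duality for closed manifolds, we quote only
the two classical facts about singular chains in Section \ref{chains_section}.

The closest earlier work is that of Menichi \cite{menichi} and Malm
\cite{malm}, on groups whose classifying space is a closed manifold.  Both
compare Hochschild cohomology with loop homology by acting on a fundamental
class, as we do.  Menichi proves bijectivity by reducing to trivial
coefficients, which is the method of Lemma \ref{iso_lemma}, and leaves
multiplicativity open.  Malm proves multiplicativity by passing to parametrized
spectra and topological Hochschild cohomology and then returning to chains; see
\cite{gauge} for the parametrized description of $Ad(P)^{-TM}$ for a general
principal bundle $P$.  Lemmas \ref{lift_lemma} and \ref{ring_lemma}, which
replace that passage, are the part of the argument that appears to be new.

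Lemma \ref{dual_lemma} and its proof are Gruher's \cite{gruher}, and Theorem
\ref{orbit_thm} is proved as in \cite{gw}; we include both so that nothing
rests on those papers.  The isomorphism of (3) with (4) is also a case of a
theorem of F\'elix, Menichi and Thomas \cite{fmt}.  Our proof of it combines
Keller's bimodule argument \cite{keller} with a biduality argument familiar
from Dwyer, Greenlees and Iyengar \cite{dgi}.

\section{The ring and co-ring spectra}

\subsection{Pontrjagin--Thom maps}

We omit pullbacks of bundles from the notation.  A smooth map $a:X\to X'$ of
closed manifolds and a virtual bundle $\xi$ on $X'$ give maps
$$a_*:X^{\xi}\to X'^{\,\xi},\qquad a^!:X'^{\,-TX'-\xi}\to X^{-TX-\xi}.$$
The Pontrjagin--Thom map $a^!$ is the collapse onto a tubular neighbourhood
when $a$ is an embedding, and the (dimension-shifting) transfer when $a$ is a
fibre bundle.  \emph{Atiyah duality} provides equivalences
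$X^{-TX-\xi}\simeq D(X^\xi)$, compatible with products of manifolds, under
which $a^!=D(a_*)$.  The same holds for $G$-manifolds, in genuine $G$-spectra.
See \cite{atiyah} and \cite[Chapters III and IV]{lms}.

\subsection{The string product}

Choose a faithful orthogonal representation $V$ of $G$.  For $n>\dim V$, let
$P_n$ be the closed manifold of isometric linear embeddings $V\to\R^n$, on
which $G$ acts freely from the right.  Put
$$M_n=P_n/G,\qquad Y_n=P_n\times_G G.$$
The connectivity of $P_n$ tends to infinity.  The unions of the $P_n$, $M_n$
and $Y_n$ are $EG$, $BG$ and $EG\times_GG\simeq LBG$.  We drop the subscript
when $n$ is fixed.

A point $[p,g]$ of $Y$ is the automorphism $p\mapsto pg$ of a fibre of
$P\to M$.  Inclusion and composition give maps
$$Y\times Y\xleftarrow{\ \Delta\ }Y\times_MY\xrightarrow{\ \mu\ }Y,$$
and $Y^{-TM}$ is a ring spectrum with product $\mu_*\Delta^!$ \cite{gs}.  The
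unit of its homology is $u=s_*[M]$, where $s:M\to Y$ is the identity section
and $[M]\in H_0(M^{-TM})$ is the fundamental class.  The collapse maps
$Y_{n+1}^{-TM_{n+1}}\to Y_n^{-TM_n}$ are unital ring maps, and this tower is
$LBG^{-TBG}$.

The tower $G^{hG}$ has terms $F(P_{n+},\Sigma^\infty G_+)^G$, with restriction
maps between them.  Its product is the pointwise one, formed from the diagonal
of $P_n$ and the multiplication $m:G\times G\to G$.  Since $P_n$ is free, it
does not matter whether $\Sigma^\infty G_+$ is naive or genuine.

\subsection{The fusion coproduct}

Let $ad$ be the vertical tangent bundle of $EG\times_GG\to BG$, so that
$$Y^{-ad}=P_+\wedge_GG^{-TG},\qquad LBG^{-ad}=EG_+\wedge_GG^{-TG}.$$
The coproduct on either spectrum is induced by
$m^!:G^{-TG}\to G^{-TG}\wedge G^{-TG}$, followed by the diagonal of $P$ or
$EG$.  On $Y^{-ad}$ it is thus $\Delta_*\mu^!$, as in
\cite{gruher}.\footnote{In \cite{gw}, $G^{-TG}$ is written
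$S^{-\g}\wedge G_+$, and $m^!$ is written as the transfer
$S^{\g}\wedge G_+\to(G\times G)_+$ smashed with $S^{-2\g}$.  The descriptions
agree: in left-invariant frames, the splitting
$T(G\times G)\cong\ker dm\oplus m^*TG$ at $(g,h)$ is
$(v,w)\mapsto(v,Ad_{h^{-1}}v+w)$, which is equivariantly homotopic to the
identity.}
Using $Dm$ in place of $m^!$ defines coproducts on $P_+\wedge_GDG$ and on
$(DG)_{hG}=EG_+\wedge_GDG$, where $DG=D(G_+)$.

\section{Consequences of Atiyah duality}

\begin{lemma} \label{dual_lemma}
The towers of ring spectra $Y_n^{-TM_n}$ and $D(Y_n^{-ad})$ are equivalent.
\end{lemma}

\begin{proof}
Since $TY=TM\oplus ad$, Atiyah duality gives $Y^{-TM}\simeq D(Y^{-ad})$.  It
exchanges $a_*$ with $a^!$.  Hence $\mu_*\Delta^!$ is dual to $\Delta_*\mu^!$,
and the collapse map for $Y_n\subset Y_{n+1}$ is dual to the inclusion.
\end{proof}

\begin{proof}[Proof of $(1)\cong(2)$ in Theorem \ref{main_thm}]
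The lemma gives ring isomorphisms
$H_*(Y_n^{-TM_n})\cong H^{-*}(Y_n^{-ad})$, compatible as $n$ varies.  The
inclusions $Y_n^{-ad}\to LBG^{-ad}$ preserve coproducts, and their connectivity
tends to infinity.  So the inverse limit is the ring $H^{-*}(LBG^{-ad})$.
\end{proof}

The rest of this section is not needed for Theorem \ref{main_thm}.

\begin{proof}[Proof of Theorems \ref{fixed_thm} and \ref{orbit_thm}]
The equivariant duality $G^{-TG}\simeq DG$ carries $m^!$ to $Dm$.  Applying
$EG_+\wedge_G-$ proves Theorem \ref{orbit_thm}.  Applying $P_+\wedge_G-$ and
Lemma \ref{dual_lemma} gives equivalences, compatible as $n$ varies,
$$Y^{-TM}\simeq F(P_+\wedge_GDG,S^0)\simeq F(P_+\wedge DG,S^0)^G
\simeq F(P_+,\Sigma^\infty G_+)^G.\leqno{(*)}$$
The second is composition with the quotient map by a free action, and the third
is $DDG\simeq\Sigma^\infty G_+$.  The coproduct formed from the diagonal of $P$
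and $Dm$ dualizes to the product formed from that diagonal and $DDm=m$.  Thus
$(*)$ is an equivalence of towers of ring spectra.

It remains to recognize $(*)$.  The quotient map $r:P\times G\to Y$ is a map of
$G$-manifolds, with trivial action on $Y$, and $r^*ad=TG$.  The transfer in
Theorem \ref{fixed_thm} is the map into fixed points adjoint to the equivariant
Pontrjagin--Thom map
$$r^!:Y^{-TM}\to P^{-TP}\wedge G_+\simeq F(P_+,\Sigma^\infty G_+).$$
By Atiyah duality with $\xi=-ad$, the map $r^!$ is dual to the quotient map
$r_*:P_+\wedge G^{-TG}\to P_+\wedge_GG^{-TG}$.  Its adjoint is therefore $(*)$.
\end{proof}

\section{Hochschild cohomology of $C_*(G)$}

\subsection{Chains on a group} \label{chains_section}

Modules are differential graded, $\Ext$ and $\Tor$ are formed in their derived
categories, and signs follow the Koszul rule.  For a dga $R$ we have
$HH^*(R,R)=\Ext^*_{R\otimes R^{op}}(R,R)$.  The cup product is composition, and
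it is graded commutative.  We use two facts about singular chains.

\smallskip
\noindent\emph{The Eilenberg--Zilber theorem} \cite[\S17]{em}.  The shuffle map
$C_*(X)\otimes C_*(X')\to C_*(X\times X')$ is a natural, associative and
symmetric quasi-isomorphism.  It is a map of coalgebras for the
Alexander--Whitney diagonals.

\smallskip
\noindent\emph{Moore's theorem} \cite{moore}.  Let $K$ be a compact Lie group,
$W$ a based right $K$-CW complex that is free away from the basepoint, and $F$
a left $K$-space.  Then the shuffle map induces an isomorphism
$$\Tor^{C_*(K)}_*(\widetilde C_*(W),C_*(F))\cong\widetilde H_*(W\wedge_KF_+).$$
(For $W=S^i\wedge K_+$ this is the previous fact, and the general case follows
by attaching cells.)

\begin{lemma} \label{finite_lemma}
Suppose $K$ is connected.  Up to quasi-isomorphism, every left or right
$C_*(K)$-module $L$ with finite dimensional total homology is obtained from the
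trivial module $k$ by finitely many shifts and cones.
\end{lemma}

\begin{proof}
Let $L_{\geq i}$ consist of the cycles of degree $i$ and all elements of higher
degree.  It is a submodule because $C_*(K)$ is non-negatively graded.  It is
acyclic for $i\gg0$ and quasi-isomorphic to $L$ for $i\ll0$.  The quotient
$L_{\geq i}/L_{\geq i+1}$ maps quasi-isomorphically onto $H_i(L)$, on which
$C_*(K)$ acts through $H_0(K)=k$.
\end{proof}

\subsection{Two commuting actions}

From now on $K=G\times G$, acting on $G$ by $(a,b)g=agb^{-1}$.  Put
$$A=C_*(G),\qquad \Lambda=C_*(K).$$
Inversion and the shuffle map give a quasi-isomorphism of algebras
$A\otimes A^{op}\to\Lambda$, along which the $\Lambda$-module $A$ restricts to
the usual bimodule.  Hence $HH^*(A,A)=\Ext^*_\Lambda(A,A)$ as rings.

By a \emph{free $K$-spectrum} we mean a formal desuspension
$W=S^{-N}\wedge W'$, with $W'$ as in Moore's theorem.  Its chain complex
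$C_*(W)$ is the right $\Lambda$-module $\Sigma^{-N}\widetilde C_*(W')$.  Maps
are $K$-maps defined after finitely many ordinary suspensions.  Moore's theorem
reads
$$\Tor^\Lambda_*(C_*(W),A)=H_*(W\wedge_KG_+),\qquad
\Tor^\Lambda_*(C_*(W),k)=H_*(W/K).$$

\begin{definition}
For a left $\Lambda$-module $L$ and $f\in\Ext^j_\Lambda(A,L)$, set
$$f_\#=1\otimes f:\ H_*(W\wedge_KG_+)\to\Tor^\Lambda_{*-j}(C_*(W),L).$$
\end{definition}

\begin{lemma} \label{natural_lemma}
The operator $f_\#$ is natural in $W$.  If $Z$ is a finite spectrum with
trivial action, $z\in H_*(Z)$ and $w\in H_*(W\wedge_KG_+)$, then on $Z\wedge W$
we have
$$f_\#(z\times w)=(-1)^{|f||z|}\,z\times f_\#(w).$$
\end{lemma}

\begin{proof}
By associativity of the shuffle map, crossing with a cycle that represents $z$
is a map of right $\Lambda$-modules $C_*(W)\to C_*(Z\wedge W)$, and it induces
$z\times-$ under Moore's isomorphism.  In particular the suspension
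quasi-isomorphisms are $\Lambda$-linear, so a map of free $K$-spectra induces a
morphism in the derived category of right $\Lambda$-modules.  These operations
all act on the first argument of $\Tor$.  As $f$ acts on the second, it
commutes with them up to the Koszul sign.
\end{proof}

Let $Q=P\times_MP$.  It is a principal $K$-bundle over $M$, so $Q^{-TM}$ is a
free $K$-spectrum with orbit spectrum $M^{-TM}$.  Sending $[p,q,g]$ to the
automorphism $q\mapsto pg$ identifies $Q\times_KG$ with $Y$.  Therefore
$$Q^{-TM}\wedge_KG_+=Y^{-TM}.$$

\begin{lemma} \label{lift_lemma}
The product of $Y^{-TM}$ and the structure maps of $LBG^{-TBG}$ are obtained by
applying $-\wedge_KG_+$ to maps of free $K$-spectra
$$Y^{-TM}\wedge Q^{-TM}\to Q^{-TM},\qquad
Q_{n+1}^{-TM_{n+1}}\to Q_n^{-TM_n},$$
where $K$ acts trivially on the factor $Y^{-TM}$.
\end{lemma}

\begin{proof}
The collapse maps in question cover the embeddings $M\subset M\times M$ and
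$M_n\subset M_{n+1}$, and are twisted by bundles on the base.  Each is formed
from a tubular neighbourhood in the base and parallel transport along its
radii.  A connection on $P$ induces transport in $Y$ and $K$-equivariant
transport in $Q$, compatibly with $Q\times_KG=Y$.  So these collapse maps are
induced by the equivariant collapse maps
$$Y^{-TM}\wedge Q^{-TM}\to(Y\times_MQ)^{-TM},\qquad
Q_{n+1}^{-TM_{n+1}}\to Q_n^{-TM_n}.$$
Follow the first by the $K$-map $Y\times_MQ\to Q$,
$(\gamma,p,q)\mapsto(\gamma p,q)$.  Applying $-\times_KG$ to this map gives
$\mu$, because $q\mapsto(\gamma p)g$ is the composite of $q\mapsto pg$ with
$\gamma$.
\end{proof}

Evaluation on the unit $u\in H_0(Y_n^{-TM_n})$ defines linear maps
$$\phi_n:HH^{j}(A,A)\to H_{-j}(Y_n^{-TM_n}),\qquad\phi_n(f)=f_\#(u).$$

\begin{lemma} \label{ring_lemma}
The $\phi_n$ are ring homomorphisms, compatible with the structure maps of the
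tower.
\end{lemma}

\begin{proof}
By Lemmas \ref{natural_lemma} and \ref{lift_lemma}, $f_\#$ commutes with the
structure maps.  These preserve $u$, which gives the compatibility.  By the
same lemmas,
$$f_\#(y\cdot x)=(-1)^{|f||y|}\,y\cdot f_\#(x)
\qquad\text{for }x,y\in H_*(Y^{-TM}).$$
Taking $x=u$ and $y=\phi_n(f')$ gives
$$\phi_n(ff')=f_\#(\phi_n(f'))=(-1)^{|f||f'|}\,\phi_n(f')\cdot\phi_n(f).$$
Since $ff'=(-1)^{|f||f'|}f'f$, this says that
$\phi_n(f'f)=\phi_n(f')\cdot\phi_n(f)$.  Finally, $\phi_n(1)=u$.
\end{proof}

\subsection{A proof of $(1)\cong(4)$ in Theorem \ref{main_thm}}

\begin{lemma} \label{iso_lemma}
In each degree, $\phi_n$ is bijective for all large $n$.
\end{lemma}

\begin{proof}
For any left $\Lambda$-module $L$, the formula $f\mapsto f_\#(u)$ defines a map
$$\Ext^j_\Lambda(A,L)\to\Tor^\Lambda_{-j}(C_*(Q_n^{-TM_n}),L).$$
Call $L$ \emph{good} if, for each $j$, this map is bijective for all large $n$.
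The map is natural for morphisms of any degree in the derived category, so it
commutes with the long exact sequences of a cone.  By the five lemma, good
modules are closed under shifts and cones.  We want $A$ to be good.  Since
$H_*(G)$ is finite dimensional, Lemma \ref{finite_lemma} reduces us to $L=k$.

Let $EK=EG\times EG$, so that $C_*(EK)\simeq k$.  The diagonal
$BG\to(EG\times EG)/G=EK\times_KG$ is a homotopy equivalence.  For
$f\in\Ext^j_\Lambda(A,k)$, let $\bar f$ be the composite
$$H_*(BG)=\Tor^\Lambda_*(k,A)\xrightarrow{\ f_\#\ }
\Tor^\Lambda_{*-j}(k,k)=H_{*-j}(BK)\xrightarrow{\ \epsilon\ }k,$$
where $\epsilon$ is the augmentation.  Then $f\mapsto\bar f$ is an isomorphism
$\Ext^j_\Lambda(A,k)\cong H^j(BG)$, since it is the adjunction
$\RHom_\Lambda(A,k)=\Hom_k(k\Lotimes_\Lambda A,k)$.

The projection $Q\to M$ and the inclusion $Q\subset EK$ give a $K$-map
$$\delta:Q^{-TM}\to M^{-TM}\wedge EK_+.$$
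On the homology of orbit spectra, $(1\otimes\epsilon)\delta_*$ is the identity
of $H_*(M^{-TM})$.  On the other hand, if we apply $-\wedge_KG_+$ to $\delta$
and restrict along the section $s$, we obtain the Thom diagonal
$$M^{-TM}\to M^{-TM}\wedge M_+\subset M^{-TM}\wedge BG_+.$$
So $\delta_*u$ is the image of $[M]$ under this diagonal; write it as
$\sum z_i\times w_i$.  By Lemma \ref{natural_lemma},
$$f_\#(u)=(1\otimes\epsilon)\,\delta_*f_\#(u)
=(1\otimes\epsilon)\,f_\#(\delta_*u)
=(-1)^j\sum\bar f(w_i)\,z_i=\pm\,[M]\cap\bar f|_M.$$
The map $[M]\cap-:H^j(M)\to H_{-j}(M^{-TM})$ is bijective, by
Poincar\'e--Lefschetz duality for a tubular neighbourhood of $M$ in Euclidean
space.  Restriction $H^j(BG)\to H^j(M_n)$ is bijective for large $n$.  Hence
$k$ is good.
\end{proof}

By Lemmas \ref{ring_lemma} and \ref{iso_lemma}, the map
$\varprojlim\phi_n:HH^{-*}(A,A)\to H_*^{pro}(LBG^{-TBG})$ is an isomorphism of
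rings.

\section{Hochschild cohomology of $C^*(BG)$}

\subsection{The bimodule $C_*(EG)$}

Put $B=C^*(BG)$ and $E=C_*(EG)$, and let $\pi:E\to C_*(BG)$ be the projection.
The action of $G$ makes $E$ a right $A$-module, and the augmentation
$\epsilon:E\to k$ is a quasi-isomorphism of $A$-modules.  The cap product
$$b\cdot x=\sum(-1)^{|b||x'|}\,b(\pi x'')\,x'$$
makes $E$ a left $B$-module; here $\sum x'\otimes x''$ is the diagonal of $x$.

These actions commute (compare \cite{gugenheim}).  Indeed, $E\otimes A\to E$ is
a map of coalgebras and $\pi(xa)=\epsilon(a)\pi(x)$.  So $1\otimes\pi$ sends
the diagonal of $xa$ to $\sum(-1)^{|a||x''|}x'a\otimes\pi x''$, whence
$b\cdot(xa)=(b\cdot x)a$.

\begin{lemma} \label{centralizer_lemma}
The two actions induce quasi-isomorphisms
$$B\to\RHom_A(E,E),\qquad A\to\RHom_B(E,E).$$
\end{lemma}

\begin{proof}
Composition with $\epsilon$ identifies $\RHom_A(E,E)$ with
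$\Hom_k(E\Lotimes_Ak,k)$.  Since $\epsilon(b\cdot x)=b(\pi x)$, the first map
becomes the linear dual of $E\Lotimes_Ak\to C_*(BG)$, which is a
quasi-isomorphism by Moore's theorem.

For a right $A$-module $L$, consider the evaluation map
$$L\to\RHom_B(\RHom_A(L,E),E).$$
When $L=E$, the first part identifies it with the canonical isomorphism
$E\to\RHom_B(B,E)$.  The modules for which it is a quasi-isomorphism are closed
under shifts and cones, and they include $k\simeq E$.  By Lemma
\ref{finite_lemma} they include $A$, and for $L=A$ it is the second map.
\end{proof}

\subsection{A proof of $(3)\cong(4)$ in Theorem \ref{main_thm}}

The functor $-\Lotimes_BE$ takes $B$-bimodules to $B$-$A$-bimodules and sends
$B$ to $E$.  The functor $E\Lotimes_A-$ takes $A$-bimodules to
$B$-$A$-bimodules and sends $A$ to $E$.  Functors preserve composition, so we
obtain ring homomorphisms
$$HH^*(B,B)\longrightarrow\Ext^*_{B\otimes A^{op}}(E,E)
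\longleftarrow HH^*(A,A).$$
The two functors have right adjoints $\RHom_A(E,-)$ and $\RHom_B(E,-)$.  Under
these adjunctions, the homomorphisms become the maps
\begin{align*}
\Ext^*_{B\otimes B^{op}}(B,B)&\to\Ext^*_{B\otimes B^{op}}(B,\RHom_A(E,E)),\\
\Ext^*_{A\otimes A^{op}}(A,A)&\to\Ext^*_{A\otimes A^{op}}(A,\RHom_B(E,E))
\end{align*}
induced by the units.  The units are the quasi-isomorphisms of Lemma
\ref{centralizer_lemma}, so both homomorphisms are bijective.  Theorem
\ref{main_thm} is now proved. \qed

\begin{remark}
Connectedness of $G$ entered only through Lemma \ref{finite_lemma}.  That lemma
also holds when $k$ has characteristic $p$ and $\pi_0K$ is a $p$-group, since
the only simple $k[\pi_0K]$-module is then $k$.  So Theorem \ref{main_thm}
holds in characteristic $p$ for every compact Lie group whose group of
components is a $p$-group.
\end{remark}

\end{document}
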